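\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=32mm,bottom=40mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\QQ}{\mathbb{Q}}

\begin{document}

\title[Hodge numbers modulo an integer]{A short solution of the construction problem for Hodge numbers modulo an integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paulsen and Schreieder proved that every formal Hodge diamond is congruent, modulo any given integer, to the Hodge diamond of a smooth complex projective variety.
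We give a short proof by a single induction on the dimension, with no separate construction for the inner Hodge numbers.
The varieties obtained in this way have very ample canonical bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension~$n$. Throughout, varieties are irreducible and defined over~$\CC$.
The summands in the Hodge decomposition
\[ H^k(X,\CC)\cong\bigoplus_{p+q=k}H^q(X,\Omega_X^p) \]
have dimensions $h^{p,q}=h^{p,q}(X)$ which satisfy
\begin{equation}\label{eq:sym}
h^{0,0}=1\quad\text{and}\quad h^{p,q}=h^{q,p}=h^{n-p,n-q}\;.
\end{equation}
We call any collection of integers $(h^{p,q})_{0\le p,q\le n}$ satisfying \eqref{eq:sym} a \emph{formal Hodge diamond} of dimension~$n$.
Its entries with $p+q=n$ are the \emph{middle Hodge numbers}.

The construction problem, discussed by Simpson in \cite{simpson}, asks which formal Hodge diamonds come from varieties.
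Schreieder \cite{schreieder} showed that large parts of the diamond can be prescribed, but he also found inequalities beyond those given by the hard Lefschetz theorem.
Kotschick and Schreieder \cite{KS} determined all linear relations and linear congruences among Hodge numbers.
Modulo an integer, the problem was solved by Paulsen and Schreieder \cite[Theorem~2]{PS}.
In this note we give a simpler proof of their theorem:

\begin{theorem}\label{theorem:main}
Let $m\ge2$ and $n\ge1$ be integers, and let $(h^{p,q})$ be a formal Hodge diamond of dimension~$n$.
Then some smooth projective variety $X$ of dimension~$n$ satisfies
\[ h^{p,q}(X)\equiv h^{p,q}\pmod m\quad\text{for all } 0\le p,q\le n\;. \]
Moreover, $X$ can be chosen with very ample canonical bundle.
\end{theorem}

The last assertion is a by-product of our argument. It is not contained in \cite{PS}, where the construction ends with a sequence of blow-ups.
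It shows that the answer to Koll\'ar's question on polynomial relations, given in \cite[Corollary~3]{PS}, remains the same for canonically polarized varieties:

\begin{corollary}\label{corollary:poly}
Every polynomial relation satisfied by the Hodge numbers of all smooth projective varieties of dimension~$n$ with very ample canonical bundle is a consequence of \eqref{eq:sym}.
\end{corollary}

The earlier proofs known to us have two stages.
The first realizes the outer Hodge numbers $h^{p,0}$ by taking hypersurfaces inductively.
The second corrects the inner Hodge numbers, those with $0<p,q<n$, by blow-ups.
In \cite[Section~3]{PS}, the centres are projective bundles over hypersurfaces, and the primitive Hodge numbers are corrected one at a time in a suitable order.
Van Dobben de Bruyn and Paulsen \cite{DP}, in their work on positive characteristic, gave new arguments for both stages which also apply over~$\CC$.
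Their second stage is a further induction on the dimension.
It needs either a preliminary correction of the numbers $h^{p,1}$ or embedded resolution of singularities, see \cite[Section~4, in particular Remarks~4.4 and~4.5]{DP}.

Our proof has no second stage.
It is closest to the first stage of \cite{DP}, namely to \cite[Lemmas~2.7 and~3.2]{DP}.
There one multiplies a variety by $\PP^2$, blows up points, and takes a hypersurface $X$ in the class of some exceptional divisors plus a highly divisible ample divisor.
This controls $\chi(\OO_X)$ modulo~$m$, and hence $h^{n,0}(X)$.
Our observation is that, once linear subspaces are blown up as well as points, this one hypersurface can be given arbitrary values of all the $\chi(\Omega_X^p)$ with $p\le n/2$ simultaneously.
That prescribes all middle Hodge numbers, and the others are inherited from the previous dimension through the Lefschetz hyperplane theorem.
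Nothing has to be corrected afterwards, and every centre that we blow up is a projective space.
On the other hand, we do not recover the separate result \cite[Theorem~5]{PS} on inner Hodge numbers in a fixed birational equivalence class.

We treat the middle Hodge numbers in Section~\ref{section:middle} and the remaining ones in Section~\ref{section:remaining}.
Corollary~\ref{corollary:poly} is deduced in Section~\ref{section:poly}.
In Sections~\ref{section:middle} and~\ref{section:remaining}, the integer $m\ge2$ is fixed and all congruences are modulo~$m$.

\section{Middle Hodge numbers}\label{section:middle}

In this section we fix $n\ge1$, put $r=\lfloor n/2\rfloor$, and prove the following.

\begin{proposition}\label{proposition:middle}
Let $(h^{p,q})$ be a formal Hodge diamond of dimension~$n$.
Suppose that there is a smooth projective variety $T$ of dimension~$n+1$ with $h^{p,q}(T)\equiv h^{p,q}$ for $p+q<n$.
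Then the conclusion of Theorem~\ref{theorem:main} holds for $(h^{p,q})$.
\end{proposition}

Besides Bertini's theorem and the K\"unneth formula, we use three textbook facts about a smooth projective variety $Y$ of dimension~$n+1$.
\begin{enumerate}
\item[(a)] A smooth ample divisor $X\subset Y$ is connected and has $h^{p,q}(X)=h^{p,q}(Y)$ for $p+q<n$.
This is the Lefschetz hyperplane theorem \cite[Section~3.1]{lazarsfeld}.
\item[(b)] Blowing up a smooth subvariety $Z\subset Y$ of codimension~$c$ increases $h^{p,q}$ by $\sum_{i=1}^{c-1}h^{p-i,q-i}(Z)$.
The exceptional divisor has the Hodge numbers of $Z\times\PP^{c-1}$. See \cite[Theorem~7.31 and Lemma~7.32]{voisin}.
\item[(c)] For a coherent sheaf $\mathcal F$ and a very ample divisor $H$ on $Y$, the function $k\mapsto\chi(\mathcal F(kH))$ on $\ZZ$ is a polynomial with rational coefficients, the Hilbert polynomial \cite[Exercise~III.5.2]{hartshorne}.
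\end{enumerate}
Smooth divisors are allowed to be disconnected. For a smooth divisor $D$ we write
\[ \chi^p(D)=\chi(\Omega_D^p)=\sum_q(-1)^qh^{p,q}(D)\;. \]
These numbers are additive over connected components, so they are easy to prescribe on a disconnected divisor.
The device of blowing up a point and then a linear subspace, and of doing so $m$~times, is taken from the proof of \cite[Lemma~6]{PS}.

\begin{lemma}\label{lemma:disconnected}
Let $T$ be a smooth projective variety of dimension~$n+1$, and let $e_0,\dots,e_r$ be integers.
Then there are a smooth projective variety $Y$ of dimension~$n+1$ with $h^{p,q}(Y)\equiv h^{p,q}(T)$ for all $p,q$, and a smooth divisor $D\subset Y$ with
\[ (-1)^p\chi^p(D)\equiv e_p\quad\text{for } 0\le p\le r\;. \]
\end{lemma}
\begin{proof}
Blow up $m(r+1)$ distinct points of $T$.
In each exceptional divisor $\PP^n$ choose one linear subspace, in such a way that every dimension $j\in\{0,\dots,r\}$ occurs $m$~times.
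Let $Y$ be the blow-up along these disjoint subspaces.
The number of centres of each dimension is divisible by~$m$, so $h^{p,q}(Y)\equiv h^{p,q}(T)$ by~(b).

The exceptional divisors over the chosen subspaces are smooth and pairwise disjoint.
By~(b), such a divisor $E$ lying over a $\PP^j$ has the Hodge numbers of $\PP^j\times\PP^{n-j}$.
For $0\le p\le r$ we have $p\le n-j$, and therefore
\[ (-1)^p\chi^p(E)=h^{p,p}(\PP^j\times\PP^{n-j})=\min(p,j)+1\;. \]
Put $e_{-1}=0$ and choose $a_r,\dots,a_0\in\{1,\dots,m\}$, in this order, such that
\[ a_i+a_{i+1}+\dots+a_r\equiv e_i-e_{i-1}\quad\text{for } 0\le i\le r\;. \]
For each $j$ take $a_j$ of the $m$ divisors $E$ lying over a $\PP^j$, and let $D$ be the union of all the divisors taken.
For $0\le p\le r$ we get
\[ (-1)^p\chi^p(D)=\sum_{j=0}^r\bigl(\min(p,j)+1\bigr)a_j=\sum_{i=0}^p(a_i+\dots+a_r)\equiv e_p\;. \qedhere \]
\end{proof}

Next we replace $D$ by an ample divisor.
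Formula \eqref{eq:chi} below is classical; it underlies Hirzebruch's virtual $\chi_y$-characteristic \cite[\S\S16--17]{hirzebruch}.

\begin{lemma}\label{lemma:ample}
Let $D$ be a smooth divisor in a smooth projective variety $Y$ of dimension~$n+1$.
Then there is a smooth very ample divisor $X\subset Y$ such that $K_X$ is very ample and $\chi^p(X)\equiv\chi^p(D)$ for $0\le p\le n$.
\end{lemma}
\begin{proof}
For any smooth divisor $B\subset Y$, restriction to $B$ and the exterior powers of the conormal sequence give exact sequences
\begin{gather*}
0\to\Omega_Y^p(-B)\to\Omega_Y^p\to\Omega_Y^p|_B\to0\;,\\
0\to\Omega_B^{p-1}(-B)\to\Omega_Y^p|_B\to\Omega_B^p\to0\;,
\end{gather*}
where $\Omega_B^{-1}=0$.
Replace $p$ by $p-i$, twist by $\OO_Y(-iB)$, and take Euler characteristics. The alternating sum over $i=0,\dots,p$ telescopes to
\begin{equation}\label{eq:chi}
\chi^p(B)=\sum_{i=0}^p(-1)^i\Bigl(\chi\bigl(\Omega_Y^{p-i}(-iB)\bigr)-\chi\bigl(\Omega_Y^{p-i}(-(i+1)B)\bigr)\Bigr)\;.
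\end{equation}
The right-hand side makes sense for any divisor $B$ and depends only on $\OO_Y(B)$.
Fix a very ample divisor $H$, and let $f_p(k)$ be its value at $B=D+kH$.
Then $f_p(0)=\chi^p(D)$, and $f_p$ is a polynomial with rational coefficients by~(c).
Let $N$ be a common denominator of the coefficients of $f_0,\dots,f_n$.

Choose a multiple $k$ of $mN$ so large that $D+kH$ and $K_Y+D+kH$ are very ample.
By Bertini's theorem there is a smooth $X\in|D+kH|$, and $K_X$ is very ample by adjunction.
Since $mN$ divides $k$, we have $\chi^p(X)=f_p(k)\equiv f_p(0)=\chi^p(D)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:middle}]
Apply Lemma~\ref{lemma:disconnected} to $T$ with $e_p=\sum_q(-1)^{p+q}h^{p,q}$, and then apply Lemma~\ref{lemma:ample} to $D\subset Y$.
By~(a), the resulting divisor $X$ is a smooth projective variety of dimension~$n$ with
\[ h^{p,q}(X)=h^{p,q}(Y)\equiv h^{p,q}(T)\equiv h^{p,q}\quad\text{for } p+q<n\;. \]
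By \eqref{eq:sym}, we also have $h^{p,q}(X)\equiv h^{p,q}$ for $p+q>n$.
For $0\le p\le r$, all terms with $q\ne n-p$ therefore cancel from the congruence
\[ \sum_q(-1)^qh^{p,q}(X)=\chi^p(X)\equiv\chi^p(D)\equiv\sum_q(-1)^qh^{p,q}\;. \]
This leaves $h^{p,n-p}(X)\equiv h^{p,n-p}$. The case $p>r$ follows from \eqref{eq:sym}, as then $n-p\le r$.
\end{proof}

\section{Remaining Hodge numbers}\label{section:remaining}

The variety $T$ required in Proposition~\ref{proposition:middle} comes from the previous dimension.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We use induction on $n$, starting with $n=0$, where $X$ is a point.
Let $n\ge1$. For $p,q\ge0$ with $p+q\le n-1$, define integers $g^{p,q}$ recursively by
\[ g^{p,q}+g^{p-1,q-1}+g^{p-2,q-2}=h^{p,q}\;, \]
where terms with a negative index are zero.
Then $g^{0,0}=1$ and $g^{p,q}=g^{q,p}$.
For $p+q=n-1$, the latter equation reads $g^{p,q}=g^{n-1-p,n-1-q}$.
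Imposing this rule for all $0\le p,q\le n-1$ thus extends $(g^{p,q})$ to a formal Hodge diamond of dimension~$n-1$.

By induction, there is a smooth projective variety $S$ of dimension~$n-1$ with $h^{p,q}(S)\equiv g^{p,q}$ for all $p,q$.
For $p+q<n$, the K\"unneth formula gives
\[ h^{p,q}(S\times\PP^2)=h^{p,q}(S)+h^{p-1,q-1}(S)+h^{p-2,q-2}(S)\equiv h^{p,q}\;. \]
Proposition~\ref{proposition:middle}, applied to $T=S\times\PP^2$, completes the proof.
\end{proof}

\section{Polynomial relations}\label{section:poly}

The passage from congruences to polynomial relations is that of \cite[Section~4]{PS}. We include it for completeness.

\begin{proof}[Proof of Corollary~\ref{corollary:poly}]
The entries $h^{p,q}$ with $p\le q$ and $0<p+q\le n$ identify the set of formal Hodge diamonds of dimension~$n$ with a lattice $\ZZ^d$.
Let $f\in\CC[x_1,\dots,x_d]$ vanish on the diamonds of all the varieties in question. We must show that $f=0$.
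Expanding the coefficients of $f$ in a basis of their $\QQ$-span and clearing denominators, we reduce to the case where $f$ has integer coefficients.
For any $z\in\ZZ^d$ and $m\ge2$, Theorem~\ref{theorem:main} provides an integral zero of $f$ congruent to $z$ modulo~$m$.
Hence $f(z)$ is divisible by every $m\ge2$. So $f$ vanishes on $\ZZ^d$, and $f=0$.
\end{proof}

\begin{thebibliography}{vDdBP20}

\bibitem[vDdBP20]{DP}
R.~van Dobben de Bruyn and M.~Paulsen, \emph{The construction problem for Hodge numbers modulo an integer in positive characteristic}, Forum of Mathematics, Sigma \textbf{8} (2020). Numbering as in arXiv:2002.07733.

\bibitem[Har77]{hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, no.~52, Springer, 1977.

\bibitem[Hir66]{hirzebruch}
F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, third ed., Springer, 1966.

\bibitem[KS13]{KS}
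D.~Kotschick and S.~Schreieder, \emph{The Hodge ring of K\"ahler manifolds}, Compositio Mathematica \textbf{149} (2013), 637--657.

\bibitem[Laz04]{lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[PS19]{PS}
M.~Paulsen and S.~Schreieder, \emph{The construction problem for Hodge numbers modulo an integer}, Algebra \& Number Theory \textbf{13} (2019), 2427--2434.

\bibitem[Sch15]{schreieder}
S.~Schreieder, \emph{On the construction problem for Hodge numbers}, Geometry \& Topology \textbf{19} (2015), 295--342.

\bibitem[Sim04]{simpson}
C.~Simpson, \emph{The construction problem in K\"ahler geometry}, Different Faces of Geometry, International Mathematical Series, vol.~3, Springer, 2004, pp.~365--402.

\bibitem[Voi03]{voisin}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge Studies in Advanced Mathematics, no.~76, Cambridge University Press, 2003.

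\end{thebibliography}

\end{document}
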